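\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{An elementary comparison of end and edge-end spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ends of an infinite graph are the classes of rays that finite sets of vertices cannot tell apart, and its edge-ends are defined in the same way from finite sets of edges. Aurichi, Magalhães Júnior and Real proved that the edge-end spaces form a proper subclass of the end spaces. We give a short proof of this theorem which uses no decomposition or representation theorem. For the inclusion, it suffices to make the neighborhood of each edge-dominating vertex complete. For its strictness, we show that the basic open sets of a first-countable Lindelöf edge-end space are determined by their traces on one countable subgraph.
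\end{abstract}

\section{Introduction}
\paragraph{}
All graphs in this paper are simple, and they may be disconnected and of any cardinality. A \textbf{ray} is an infinite path $v_0v_1v_2\dots$, and the rays $v_nv_{n+1}\dots$ are its \textbf{tails}. If $X$ is a finite set of vertices or a finite set of edges of a graph $G$, then each ray $r$ has a tail in exactly one component of $G\setminus X$. We write $C_G(X,r)$ for the vertex set of this component, and say that $X$ \textbf{separates} two rays $r$ and $s$ when $C_G(X,r)\neq C_G(X,s)$. The two kinds of separators lead to two equivalence relations:

\begin{itemize}
\item \textbf{Ends:} $r\sim s$ if no finite set of vertices separates $r$ and $s$. The class $[r]$ is an \textbf{end}, and $\Omega(G)$ is the set of all ends.
\item \textbf{Edge-ends:} $r\sim_E s$ if no finite set of edges separates $r$ and $s$. The class $[r]_E$ is an \textbf{edge-end}, and $\Omega_E(G)$ is the set of all edge-ends.
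\end{itemize}

The first relation goes back to Halin \cite{halin}, and the second to Hahn, Laviolette and \v{S}irá\v{n} \cite{hls}. They differ, for instance, on two disjoint rays together with one further vertex adjacent to all their vertices. The separators also provide a topology on each quotient:

\begin{itemize}
\item \textbf{The end space} $\Omega(G)$ has as basic neighborhoods of $[r]$ the sets
\[\Omega(S,[r])=\{[s]: C_G(S,s)=C_G(S,r)\},\qquad S\subseteq V(G)\text{ finite}.\]
\item \textbf{The edge-end space} $\Omega_E(G)$ has as basic neighborhoods of $[r]_E$ the sets
\[\Omega_E(F,[r]_E)=\{[s]_E: C_G(F,s)=C_G(F,r)\},\qquad F\subseteq E(G)\text{ finite}.\]
\end{itemize}

For a fixed separator these open sets partition the space, so they are also closed. Both spaces are therefore Hausdorff and regular. Let $\Omega$ and $\Omega_E$ be the classes of all end spaces and of all edge-end spaces, up to homeomorphism. Our purpose is a simpler proof of the main result of Aurichi, Magalhães Júnior and Real in \cite{amr}:

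\begin{thm}[\cite{amr}, Theorem 1.1]\label{main}
$\Omega_E\subsetneq\Omega$. That is, the edge-end space of any graph is homeomorphic to an end space, while some end space is homeomorphic to no edge-end space.
\end{thm}

The original proof obtains the inclusion by expanding certain vertices to cliques and transferring infinite systems of paths to the new graph. For strictness, it shows that first-countable Lindelöf edge-end spaces are metrizable, by combining normal trees with the partition trees and the representation theorem of Kurkofka and Pitz \cite{kp}. Pitz \cite{metrization} found a second route to both halves, which even removes the Lindelöf hypothesis. He reproves Kurkofka's tree-cut decomposition of a graph into its $\omega$-edge blocks \cite{kurkofka}, and uses it to represent every edge-end space by nodes and ends of a tree. Topological characterizations of $\Omega_E$ have since been given by Real \cite{real}, building on that representation, and by Duzi, Fernandes and Magalhães Júnior \cite{dfm}, through a transfinite game.

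The proof below needs none of this structure theory. Section \ref{inclusion} proves the inclusion by comparing separators in two graphs on the same vertex set. Section \ref{strict} proves strictness, with the same counterexample as \cite{amr}, by a counting argument. The only result quoted from graph theory is König's Lemma: an infinite, connected, locally finite graph contains a ray \cite[Proposition 8.2.1]{diestel}.

\section{Edge-end spaces as end spaces of supergraphs}\label{inclusion}
\paragraph{}
A vertex $v$ of $G$ \textbf{edge-dominates} a ray $r$, as well as its end and its edge-end, if $v\in C_G(F,r)$ for every finite $F\subseteq E(G)$. Let $D$ be the set of vertices that edge-dominate some ray. Deleting a vertex of $D$ may separate rays that no finite set of edges separates. The idea of preventing this with cliques is taken from \cite{amr}. Here the cliques are placed on vertices that already exist, so that every ray of $G$ is itself a ray of the new graph. (Edges between neighbors of a vertex are also added in \cite{bdm} and \cite{metrization}, there in order to create new edge-ends.)

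\begin{thm}\label{supergraph}
Let $G$ be any graph, and let $H$ arise from $G$ by adding all missing edges between distinct vertices that have a common neighbor in $D$. Then $\Omega_E(G)$ is homeomorphic to $\Omega(H)$.
\end{thm}

We first show that edge-separators of $G$ and vertex-separators of $H$ refine each other.

\begin{lemma}\label{compare}
Let $r$ be a ray of $G$.
\begin{enumerate}
\item[(a)] For each finite $F\subseteq E(G)$ there is a finite $S\subseteq V(H)$ with $C_H(S,r)\subseteq C_G(F,r)$.
\item[(b)] For each finite $S\subseteq V(H)$ there is a finite $F\subseteq E(G)$ with $C_G(F,r)\setminus S\subseteq C_H(S,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S$ consist of the endpoints of the edges in $F$. If $uw$ is an edge of $H\setminus S$, then $G$ contains a path of length at most two from $u$ to $w$. Each edge of this path is incident with $u$ or $w$, and hence is not in $F$. Thus $C_H(S,r)$ lies in a single component of $G\setminus F$, which contains a tail of $r$.

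(b) For each $v\in S\setminus D$, choose a finite $F_v\subseteq E(G)$ with $v\notin C_G(F_v,r)$. Let $F$ consist of the edges in these sets and the edges of $G$ with both endpoints in $S$. Then $F$ is finite, and $C=C_G(F,r)$ satisfies $C\cap S\subseteq D$.

Any two vertices of $C\setminus S$ are joined by a path $P$ in $G\setminus F$. If a vertex $v$ of $P$ lies in $S$, then its two neighbors on $P$ lie outside $S$ by the choice of $F$, and they are adjacent in $H$ because $v\in D$. Skipping all such vertices turns $P$ into a path of $H\setminus S$ with the same endpoints. Thus $C\setminus S$ lies in a single component of $H\setminus S$, which contains a tail of $r$.
\end{proof}

Let $s$ be another ray of $G$. With the sets of (b), if $F$ does not separate $r$ and $s$ in $G$, then $S$ does not separate them in $H$. As $F$ does not depend on $s$, the map
\[\Phi:\Omega_E(G)\to\Omega(H),\qquad [r]_E\mapsto[r],\]
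is well defined and continuous. With the sets of (a), if $S$ does not separate $r$ and $s$ in $H$, then $F$ does not separate them in $G$. Hence $\Phi$ is injective, and its inverse is continuous on its image. The next statement therefore completes the proof of Theorem \ref{supergraph}. Its two cases correspond to those of \cite[Proposition 2.3]{amr}.

\begin{prop}
Every end of $H$ contains a ray of $G$.
\end{prop}

\begin{proof}
Let $q=x_0x_1x_2\dots$ be a ray of $H$. Suppose first that some $v\in D$ is adjacent in $G$ to infinitely many $x_i$, and let $r$ be a ray of $G$ that $v$ edge-dominates. Given a finite $S\subseteq V(H)$, take $F$ from Lemma \ref{compare}(b). The set $C_G(F,r)$ contains $v$, and so it contains all but finitely many neighbors of $v$ in $G$. Hence $C_H(S,r)$ contains infinitely many $x_i$, which forces $C_H(S,r)=C_H(S,q)$. Thus $r\sim q$ in $H$.

Suppose now that there is no such $v$. For each $i$, choose a path $P_i$ in $G$ from $x_i$ to $x_{i+1}$ which is either an edge or has a single inner vertex, belonging to $D$. A vertex is an endpoint of at most two of these paths and, by our assumption, the inner vertex of only finitely many. So $\bigcup_i P_i$ is an infinite, connected, locally finite subgraph of $G$, and it contains a ray $r$ by König's Lemma. Every edge of $r$ has an endpoint on $q$. Hence $r$ and $q$ share infinitely many vertices, and $r\sim q$ in $H$.
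\end{proof}

\begin{remark}
Theorem 2.1 of \cite{amr} also arranges that each vertex of $H$ edge-dominates at most one end. This is not needed for Theorem \ref{main}, but it follows if we first replace every edge of $G$ by a path of length three. Doing so preserves the edge-end space, since deleting an edge of such a path has the same effect on the old vertices as deleting the old edge. In the subdivided graph $G$, any two edge-ends are separated by a finite set $F$ of middle edges. The vertices of $D$ have infinite degree, so none is incident with $F$. Each added edge therefore joins two vertices of one component of $G\setminus F$, and $F$ separates the same rays in $H$. Thus any two ends of $H$ are separated by finitely many edges, and no vertex edge-dominates both.
\end{remark}

\section{A topological restriction on edge-end spaces}\label{strict}
\paragraph{}
It remains to find an end space outside $\Omega_E$. The obstruction we use is the one discovered in \cite[Theorem 4.1]{amr}:

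\begin{thm}\label{countable}
Every first-countable Lindelöf edge-end space has a countable base.
\end{thm}

The conclusion is phrased in \cite{amr} as metrizability. That form follows from Urysohn's theorem that a regular Hausdorff space with a countable base is metrizable, but we will only need the base. We find it by a closing-off argument, of the kind commonly used to prove cardinal inequalities in topology.

\begin{lemma}\label{core}
Let $G$ be a connected graph such that $\Omega_E(G)$ is first-countable and Lindelöf. Then $G$ has a nonempty countable connected subgraph $K$ with the following property: a ray that meets $K$ precisely in its first vertex is edge-dominated by that vertex.
\end{lemma}

\begin{proof}
Fix a vertex $v$, and let $U_v$ be the set of edge-ends that $v$ does not edge-dominate. No finite set of edges separates two rays edge-dominated by $v$, so $U_v$ omits at most one point of $\Omega_E(G)$. In a first-countable Hausdorff space, the complement of a point is a countable union of closed sets. Hence $U_v$ is Lindelöf.

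By definition, $U_v$ is covered by the open sets $\Omega_E(F,[r]_E)$ with $v\notin C_G(F,r)$. Choose a countable subcover, and let $E_v$ be the union of the corresponding finite sets $F$. If a ray $s$ starts at $v$ and is not edge-dominated by $v$, then $v\notin C_G(F,s)$ for one of these sets $F$. So $s$ uses an edge of the countable set $E_v$.

Now let $K_0$ be a single vertex. Given $K_n$, use the connectedness of $G$ to choose a countable connected subgraph $K_{n+1}\supseteq K_n$ containing $E_v$ for every $v\in V(K_n)$. Put $K=\bigcup_n K_n$. A ray that meets $K$ precisely in its first vertex $v$ uses no edge of $K$, and so no edge of $E_v$. It is therefore edge-dominated by $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countable}]
Let $\Omega_E(G)$ be first-countable and Lindelöf. It is the topological sum of the edge-end spaces of the components of $G$. These inherit both properties, and only countably many of them are nonempty. We may thus assume that $G$ is connected, and take $K$ from Lemma \ref{core}.

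Call $C$ a \textbf{region} if it is the vertex set of a component of $G\setminus F$ for some finite $F\subseteq E(G)$, and call $C\cap V(K)$ its \textbf{trace}. Each basic open set consists of the edge-ends whose rays have a tail in a given region. So the theorem follows from two observations.

\begin{itemize}
\item \emph{There are only countably many traces.} The trace of a component of $G\setminus F$ is a union of vertex sets of components of $K\setminus (F\cap E(K))$. As $K$ is countable, there are countably many possibilities for the finite set $F\cap E(K)$. As $K$ is connected, each of them leaves only finitely many components.

\item \emph{Regions with the same trace contain tails of the same rays.} Let $C$ and $C'$ be such regions, arising from $F$ and $F'$, and suppose that a ray $r$ has a tail in $C$ but none in $C'$. Then $B=C_G(F\cup F',r)$ is contained in $C\setminus C'$, and so it is disjoint from $K$. Passing to a tail, assume that $r$ lies in $B$. Follow a shortest path from $K$ to $r$ and then continue along $r$. The resulting ray $s$ meets $K$ precisely in its first vertex $v$. By Lemma \ref{core}, $v\in C_G(F\cup F',s)=B$, although $B$ is disjoint from $K$. This is a contradiction.\qedhere
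\end{itemize}
\end{proof}

Write $2^\omega$ for the Cantor space of infinite binary sequences, and $x|n$ for the first $n$ terms of $x\in2^\omega$. The \textbf{Alexandroff duplicate} of $2^\omega$ is the space $2^\omega\times\{0,1\}$ in which every point $(x,1)$ is isolated and $(x,0)$ has the basic neighborhoods
\[N_n(x)=\{(y,i): y|n=x|n,\ i\in\{0,1\}\}\setminus\{(x,1)\},\qquad n\in\mathbb N.\]
As noted in \cite{amr}, it appears as an end space in the work of Kurkofka and Melcher \cite[Example 4.1]{km} and of Pitz \cite[Example 2.6]{characterising}. We include the verification, so that the following corollary and Theorem \ref{supergraph} form a complete proof of Theorem \ref{main}.

\begin{corol}
The Alexandroff duplicate of $2^\omega$ belongs to $\Omega\setminus\Omega_E$.
\end{corol}

\begin{proof}
The duplicate is first-countable by definition. It is also compact. Indeed, given an open cover, each $x$ has an $n$ such that two members of the cover together contain $N_n(x)\cup\{(x,1)\}$, and finitely many of the corresponding sets $\{y:y|n=x|n\}$ cover the compact space $2^\omega$. Having uncountably many isolated points, the duplicate has no countable base. By Theorem \ref{countable}, it is not in $\Omega_E$.

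To realize it as an end space, start with the binary tree of all finite binary sequences. Each $x\in2^\omega$ gives a ray $a_x$ of this tree, with vertices $x|0,x|1,x|2,\dots$. Add pairwise disjoint new rays $b_x$, one for each $x$, and join the first vertex $t_x$ of $b_x$ to all vertices of $a_x$. Call the resulting graph $G$. We claim that
\[(x,0)\mapsto[a_x],\qquad (x,1)\mapsto[b_x]\]
defines a homeomorphism onto $\Omega(G)$.

Let $S_n$ be the finite set of sequences of length less than $n$. The components of $G\setminus S_n$ have the vertex sets $B_n(x)$, where $B_n(x)$ consists of the finite sequences that begin with $x|n$ and the vertices of the rays $b_y$ with $y|n=x|n$. Deleting $t_x$ as well splits $B_n(x)$ into two components: the rest of $b_x$, and $A_n(x)=B_n(x)\setminus V(b_x)$, which contains a tail of $a_x$. In particular, our map is injective and each $[b_x]$ is isolated. For fixed $x$, the connected sets $A_n(x)$ decrease and have empty intersection. Every finite set of vertices therefore misses one of them, whence
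\begin{equation}\label{base}
\text{for each finite $S\subseteq V(G)$ there is an $n$ with } A_n(x)\subseteq C_G(S,a_x).
\end{equation}

For any ray $r$, the sets $C_G(S_n,r)$ are nested, so there is an $x$ with $C_G(S_n,r)=B_n(x)$ for all $n$. Either $r$ shares a tail with $b_x$, or it has a tail in every $A_n(x)$, in which case $r\sim a_x$ by \eqref{base}. So our map is surjective. Finally, the ends whose rays have a tail in $A_n(x)$ form the basic open set $\Omega(S_n\cup\{t_x\},[a_x])$, which is exactly the image of $N_n(x)$. By \eqref{base}, these sets are a neighborhood base at $[a_x]$. Hence the map is a homeomorphism.
\end{proof}

\end{document}
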